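\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,ytableau}
\usepackage[margin=1.05in]{geometry}
\ytableausetup{boxsize=1.1em,centertableaux}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\INC}{{\tt INC}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\tab}[1]{\ytableaushort{#1}}

\begin{document}
\pagestyle{plain}

\title{The exact range of the fundamental theorems of\\
jeu de taquin for increasing tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Analogues of the two fundamental theorems of [Sch\"utzenberger '77] hold for
increasing tableaux whose inner shape is a rectangle [Thomas-Yong '10].
We determine all skew shapes on which they hold. The two theorems have the
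same range. Up to transposition, it consists of six explicit families, and it is
characterized by three obstructions with at most five boxes. As an application,
we find all triples of shapes on which the product of increasing tableaux is
associative.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{jeu de taquin for increasing tableaux} of H.~Thomas and A.~Yong
\cite{TY09} can carry one skew tableau to several straight ones. In this
respect it differs from the classical theory of M.-P.~Sch\"utzenberger
\cite{Sch}. We classify the skew shapes on which this never happens.

\subsection{The fundamental theorems in $K$-theory}
Let $C_{\lambda,\mu}^{\nu}$ be the structure constants of the $K$-theory of
Grassmannians in the basis of Schubert structure sheaves. They were first
computed combinatorially by A.~Buch \cite{Buch}. The rule of \cite{TY09} obtains
$|C_{\lambda,\mu}^{\nu}|$ by counting the increasing tableaux of shape
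$\nu/\lambda$ that rectify to one special tableau of shape $\mu$. In cohomology
no special choice is needed: rectification does not depend on the order of the
slides (the first fundamental theorem), and the count does not depend on the
target (the second).

There are two ways to recover these statements in $K$-theory. One is to restrict
the target. This led to the \emph{unique rectification targets} of A.~Buch and
M.~Samuel \cite{BS}; see also \cite{CTY,GMPPRST,IPZ,PP}. The other is to restrict
the shape. The main theorem of \cite{TY10} gives both fundamental theorems on
$\nu/\lambda$ when $\lambda$ is a rectangle, and with them a rule for the
splitting coefficients of the direct sum map. It is also explained in
\cite[Section~5]{TY10} that every other $\lambda$ fails for \emph{some} $\nu$.
We decide the question for \emph{every} pair $(\lambda,\nu)$.

\subsection{Main results}
The box $(r,c)$ lies in row $r\geq 1$ and column $c\geq 1$, with rows numbered
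downward. We view a skew shape $\theta=\nu/\lambda$ as a set of boxes in this
quadrant, so its position matters. Write $\INC(\theta)$ for the set of fillings
of $\theta$ by positive integers that strictly increase along rows and down
columns. The {\bf reading word} of a tableau lists each row from left to right,
starting with the bottom row.

Let $T\in\INC(\theta)$, and let $S$ be a nonempty set of {\bf inner corners},
that is, of maximally southeast boxes of $\lambda$. The {\bf flow} of $S$ is the
smallest set of boxes that contains $S$ and has the following property. If
$\beta$ is in the flow, then among the boxes of $\theta$ immediately to the right
of and below $\beta$, those with the smallest entry (one or both) are in the
flow. We say that their entry {\bf moves} to $\beta$. The {\bf slide} into $S$
makes all these moves at once, and discards the boxes of the flow that receive
no entry. This is the slide of \cite{TY09}, described by flow paths as in
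\cite{DPS}. Sliding until the inner shape is empty gives a {\bf rectification}
of $T$. We call $T$ {\bf confluent} if it has only one rectification, and we call
$\theta$ confluent if every $T\in\INC(\theta)$ is.

\begin{Example}\label{ex:Z}
The tableaux
\[Z_1=\tab{{}{}2,{}14,13}\qquad\text{and}\qquad Z_2=\tab{{}{}2,{}24,13}\]
occur in \cite[Section~5]{TY10} and \cite[Example~1.3]{TY09}. Neither is confluent.
Sliding into $(2,1)$, $(1,2)$, $(1,1)$ in turn gives
\[Z_1\mapsto\tab{{}{}2,134,3}\mapsto\tab{{}24,13,3}\mapsto\tab{124,3},\qquad
Z_2\mapsto\tab{{}{}2,124,3}\mapsto\tab{{}24,14,3}\mapsto\tab{124,34},\]
while the order $(1,2)$, $(2,1)$, $(1,1)$ gives
\[Z_1\mapsto\tab{{}12,{}34,1}\mapsto\tab{{}12,134}\mapsto\tab{124,34},\qquad
Z_2\mapsto\tab{{}24,{}3,1}\mapsto\tab{{}24,13}\mapsto\tab{124,3}.\]
\end{Example}

A {\bf broken ribbon} is a skew shape with no $2\times2$ square. In reading
order, each of its boxes is reached from the previous one by a step $\sR$ (one
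box right), a step $\sU$ (one box up), or a jump $\sJ$ (strictly north and
strictly east). The sequence of steps is its {\bf type}. We write $\sR'$ for
``$\sR$ or $\sJ$'', $\sU'$ for ``$\sU$ or $\sJ$'', and $*$ for any step. A
{\bf hook} is a translate of a partition $(a,1^b)$, or is empty.

An {\bf initial part} of $\theta$ is a subset $\eta$ such that every box of
$\theta$ weakly northwest of a box of $\eta$ is in $\eta$. An {\bf obstruction}
is an initial part of one of the following kinds:
\begin{itemize}
\item[(Z)] a broken ribbon of type $\sR'\sU'\sR'\sU'$;
\item[(P)] a broken ribbon of type $\sR'\sR'\sU'$ that avoids the first row;
\item[(Q)] a $2\times2$ square that avoids the first row, together with one box
lying either strictly south and strictly west of the square, or immediately to
the left of its bottom row.
\end{itemize}
The transposes (P$^t$) and (Q$^t$) are also obstructions. Thus (P$^t$) has type
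$\sR'\sU'\sU'$ and avoids the first column. The kind (Z) is its own transpose.

\begin{Theorem}\label{thm:main}
For a skew shape $\theta=\nu/\lambda$, the following are equivalent.
\begin{itemize}
\item[(I)] Every $T\in\INC(\theta)$ has exactly one rectification.
\item[(II)] For every partition $\mu$, the number of $T\in\INC(\theta)$ that have
a given $C\in\INC(\mu)$ as a rectification is independent of $C$.
\item[(III)] $\theta$ has no obstruction.
\item[(IV)] $\theta$ or its transpose is one of the following, where $a,b\geq0$:
\begin{itemize}
\item[(a)] a shape that can be written with a rectangle as its inner shape;
\item[(b)] a translate of a straight shape;
\item[(c)] a shape whose boxes below the first row form either a hook, or a
column and a row strictly northeast of that column;
\item[(d)] a broken ribbon of type $\sU^a{*}{*}\sR^b$;
\item[(e)] a broken ribbon of type $\sU^a\sJ\sJ\sJ\sR^b$ that meets the first row
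and the first column;
\item[(f)] a shape with three components which are, from southwest to northeast,
a part of the first column, a single box, and a translate of a two-row straight
shape lying in rows $1$ and $2$.
\end{itemize}
\end{itemize}
When these conditions hold, the number in {\rm(II)} is $|C_{\lambda,\mu}^{\nu}|$.
\end{Theorem}

Family (a) is the main theorem of \cite{TY10}, which we use. Family (b) follows
quickly from the known fact that rectangular tableaux are unique rectification
targets. To our knowledge, the confluence of (c)--(f) and the completeness of
the list are new.

The key to (c), (e) and (f) is a result about individual tableaux. A {\bf peak}
of a word is a letter with a strictly smaller letter somewhere on each side. A
{\bf valley word} is a word with no peak, so it weakly decreases and then weakly
increases. To {\bf contract} a word, replace each run of equal adjacent letters
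by one letter. The {\bf ascending part} of a contracted valley word runs from its
least letter to its end. Given such a word $v$ and a finite set $A$ of integers,
define a word $\Psi(v,A)$ as follows.
\begin{itemize}
\item[Step 1.] If the least letter of $v$ is the least element of $A$, delete it
from $v$ and contract.
\item[Step 2.] Scan the ascending part of the result from left to right. Keep a
letter $b$ if the number of elements of $A$ less than $b$ exceeds the number of
letters kept so far in the scan. Otherwise delete it. Then contract.
\end{itemize}
Step 2 is the usual bracketing rule for two rows in classical jeu de taquin. For
a tableau $T$, let $A(T)$ be the set of entries in row $1$, and let $v(T)$ be the
contracted reading word of the other rows.

\begin{Theorem}\label{thm:valley}
Let $T$ be an increasing tableau of any skew shape. If $v(T)$ is a valley word,
then $T$ is confluent. Below the first row, its rectification is the hook with
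reading word $\Psi(v(T),A(T))$.
\end{Theorem}

Theorem~\ref{thm:main} has the following consequences. The first is a counterpart
of the theorem of \cite{TY10} in which the outer shape is fixed. The second says
that Example~\ref{ex:Z} accounts for every non-confluent shape.

\begin{Corollary}\label{cor:main}
\begin{itemize}
\item[(i)] The shape $\nu/\lambda$ is confluent for all $\lambda\subseteq\nu$ if
and only if $\nu\not\supseteq(3,3,2)$.
\item[(ii)] Every non-confluent shape carries an increasing tableau whose entries
$\leq4$ can be slid to $Z_1$, $Z_2$ or one of their transposes.
\end{itemize}
\end{Corollary}

Our results concern ordinary shapes. We do not treat shifted shapes or the other
minuscule posets of \cite{BS,CTY}.

\subsection{Organization}
Section~2 collects the earlier results that we need, along with three lemmas on
moving tableaux. Theorem~\ref{thm:valley} is proved in Section~3, and
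Theorem~\ref{thm:main} and Corollary~\ref{cor:main} in Section~4. Examples are in
Section~5. In Section~6 we determine when the product of \cite{TY10} is
associative.

\section{Slides, shifts and broken ribbons}

\subsection{Earlier results}
Entries move only north and west. So a box of $\lambda$ that is not weakly
northwest of any box of $\theta$ never receives an entry. It follows that the
rectifications of $T$ do not depend on how $\theta$ is written as $\nu/\lambda$.
Unless we say otherwise, we start with the smallest possible $\lambda$.

Write $T\to T'$ if a sequence of slides takes $T$ to $T'$. Every rectification of
$T'$ is then a rectification of $T$, so $T'$ is confluent whenever $T$ is. Slides
commute with transposition, and with passing to the tableau $T_{\leq q}$ formed by
the entries $\leq q$. In particular, if $T$ is confluent then so is $T_{\leq q}$.
A sequence of slides can also be performed on any southeast translate of $T$.

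Let $S_\mu$ be the tableau of shape $\mu$ that is filled with $1,2,\ldots,|\mu|$
row by row. The \emph{superstandard order} slides into the boxes of $\lambda$ one
at a time, in decreasing order of their entries in $S_\lambda$.

\begin{Theorem}\label{thm:known}
Let $T\in\INC(\nu/\lambda)$.
\begin{enumerate}
\item \cite[Theorem~6.1]{TY09} The first row of any rectification of $T$ is as
long as a longest strictly increasing subsequence of the reading word of $T$.
\item \cite[Theorem~1.2(I)]{TY10} If $\lambda$ is a rectangle, then $T$ is
confluent.
\item \cite[Corollary~5.5]{GMPPRST} If some rectification of $T$ is rectangular,
then $T$ is confluent.
\item \cite[Theorems~1.2 and~1.4]{TY09} If $S_\mu$ is a rectification of $T$,
then $T$ is confluent. There are $|C_{\lambda,\mu}^\nu|$ such $T$.
\item \cite[Corollary~3.8]{TY10} The number of $T$ that rectify to
$C\in\INC(\mu)$ under the superstandard order is independent of $C$.
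\end{enumerate}
\end{Theorem}

Applying (1) to each $T_{\leq q}$ and to its transpose gives the following fact,
which is also noted in \cite{GMPPRST}:
\begin{equation}\label{eq:hook}
\text{all rectifications of $T$ have the same first row and the same first column.}
\end{equation}

\subsection{Moving a tableau}
A {\bf shift} moves all entries of some consecutive rows one step left, or all
entries of some consecutive columns one step up.

\begin{Lemma}\label{lem:shift}
If a shift takes $T$ to an increasing tableau $T'$ of skew shape, then $T\to T'$.
\end{Lemma}
\begin{proof}
By symmetry we consider rows. Move the nonempty rows one at a time, lowest first.
Being increasing and having skew shape are conditions on pairs of rows, and they
persist when the lower row of a pair moves left. So each intermediate filling is
an increasing tableau of skew shape, and we may assume that only one row moves.

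Let $\beta$ be the box to the left of that row. Since $T'$ has skew shape, the
box below $\beta$ is not in $\lambda$, so $\beta$ is an inner corner. For the same
reason, $T$ has no box below the last box of the row. Since $T'$ is increasing,
the flow of $\{\beta\}$ runs along the row and never goes down. Hence the slide
into $\beta$ gives $T'$.
\end{proof}

\begin{Lemma}\label{lem:ribbon}
Let $T$ and $T'$ be increasing tableaux on broken ribbons, with the same reading
word.
\begin{enumerate}
\item Some southeast translate of $T$ can be slid to $T'$.
\item Suppose that $T'$ has no jumps, and that each step of $T$ is a jump or
equals the corresponding step of $T'$. Suppose also that the top row of $T'$ is
weakly above that of $T$, and that the leftmost column of $T'$ is weakly left of
that of $T$. Then $T\to T'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Record a step as $(\rho,\kappa)$ if it goes up $\rho$ rows and right $\kappa$
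columns. If $\rho\geq1$, then shifting the later rows left decreases $\kappa$,
and shifting the earlier rows left increases it. If $\kappa\geq1$, then shifting
the earlier columns up decreases $\rho$, and shifting the later columns up
increases it. These shifts change no other step, and a jump imposes no inequality
on the entries. So, given enough room to the north and west,
Lemma~\ref{lem:shift} lets us change any step into $(1,1)$ and then into the
corresponding step of $T'$. Further shifts translate the whole tableau north and
west. This proves (1).

In (2) we only need to decrease $\rho$ and $\kappa$. Those shifts leave the top
row and the leftmost column in place, so the final translation is possible.
\end{proof}

Call an entry {\bf exposed} if there is no smaller entry in any higher row, or
there is no smaller entry in any column further left.

\begin{Lemma}\label{lem:exposed}
If every entry of $T$ equal to $q$ is exposed, then in any rectification of $T$
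the label $q$ occurs only in the first row and first column.
\end{Lemma}
\begin{proof}
In a straight tableau, the exposed entries lie in the first row and column. So it
suffices to show that exposed entries stay exposed under a slide. By symmetry,
let $q$ lie in $(r,c)$ with no smaller entry in a higher row. Entries rise by at
most one row. So this property can be lost only if a smaller entry moves up from
some $(r,c')$ with $c'<c$. Then $(r-1,c')$ is an inner corner or a box of
$\theta$, and therefore $(r-1,c)\in\theta$. The entry of that box is less than
$q$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:valley}}

Throughout this section $T\in\INC(\theta)$, the word $v=v(T)$ is a valley word,
and $T'$ is obtained from $T$ by one slide. Put $A=A(T)=\{a_1<a_2<\cdots\}$ and
$A'=A(T')$. Then $A'$ is the union of $A$ and the entries of row $2$ that move up.
Say that an entry of row $2$ is {\bf lost} if it moves up but does not also move
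left.

\begin{Lemma}\label{lem:closed}
The word $v(T')$ is obtained from the reading word of $T$ below row $1$ by
deleting the lost entries and contracting. In particular it is a valley word.
\end{Lemma}
\begin{proof}
No box in a row $r\geq3$ has both its upper and its left neighbor in $\theta$,
since its entry would be a peak. Suppose the entry of $(r,c)$ moves up, with
$r\geq3$. Then $(r-1,c)$ is an inner corner or a box of $\theta$, so
$(r-1,c+1)\notin\lambda$. If $(r,c+1)$ were in $\theta$, it would have both
neighbors in $\theta$. So the entry is last in its row.

If $(r-1,c-1)$ were a box of $T'$, it would be an inner corner or a box of
$\theta$. Then neither $(r-1,c)$ nor $(r,c-1)$ would be in $\lambda$, and $(r,c)$
would have both neighbors in $\theta$. So the entry becomes first in row $r-1$.

Thus the entries that remain below row $1$ keep their reading order. The only
other changes are that an entry may become two adjacent equal letters, or two
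such letters may merge.
\end{proof}

We isolate a property of the scan in Step 2.

\begin{Lemma}\label{lem:scan}
Let $B$ be the set of letters being scanned, and let $b\in B$. Suppose that
\begin{itemize}
\item exactly $n$ elements of $A$ are less than $b$;
\item $B$ has elements $b_1<\cdots<b_n<b$ with $a_t<b_t$ for each $t$;
\item for each $t$, the $t$-th element of $B$ after $b$ exceeds at least $n+t$
elements of $A$.
\end{itemize}
Then the set of kept letters does not change if we remove $b$ from $B$, or
enlarge $A$ by elements $\geq b$, or do both.
\end{Lemma}
\begin{proof}
These changes do not affect the scan before $b$. By induction, at least $t$
letters have been kept once $b_t$ is passed. At most $n$ letters less than $b$ can
be kept, so exactly $n$ are. Hence $b$, if present, is deleted, and every later
letter is kept.
\end{proof}

\begin{Proposition}\label{prop:inv}
$\Psi(v(T'),A')=\Psi(v,A)$.
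\end{Proposition}
\begin{proof}
If no entry moves up from row $2$, then $v(T')=v$ and $A'=A$. So assume that some
entry does. Write $v=D\,m\,I$, where $m$ is the least letter. Row $2$ is a final
segment of the ascending part $mI$. If $D$ is nonempty, let $d$ be its last
letter.

We first note that \emph{the only entry of row $2$ that can have a box below it
is $m$, and the entry below is then $d$}. Indeed, let $e$ lie directly below $b$.
As $e$ is not a peak, no smaller letter precedes it. So $e$ is first in row $3$,
and hence $b$ is first in row $2$. All letters before $b$ are at least $e$, and
all letters after $b$ exceed $b$. So $b=m$. Also $e$ is last in its row, since its
right neighbor would be a peak, and therefore $e=d$.

Let $p=\lambda_1$, so that $a_t$ is in the box $(1,p+t)$. Let $b$, in the box
$(2,p+n)$, be the leftmost entry of row $2$ that moves up. The flow starts at
$(1,p)$ and runs right to $(1,p+n)$. So the entries $b_1,\ldots,b_n$ of
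$(2,p),\ldots,(2,p+n-1)$ satisfy $a_t<b_t$, and exactly $n$ elements of $A$ are
less than $b$. The $t$-th entry to the right of $b$ lies below $a_{n+t}$, and so
exceeds it. All elements of $A'\setminus A$ are at least $b$.

\smallskip\noindent\emph{Case 1: $b>m$.}
From $b$, the flow runs along the rest of row $2$. So only $b$ can be lost. The
least letter is still $m$, and Step 1 applies to $T'$ if and only if it applies to
$T$. If it does apply, then $a_1=m<b$, so $n\geq1$ and $b_1>m$. Thus after Step 1
the ascending part still contains $b_1,\ldots,b_n,b$, and it does not begin with
$b$. Whether or not Step 1 applies, Lemma~\ref{lem:scan} gives the result.

\smallskip
In the remaining cases $b=m$, so $n=0$. The rest of row $2$ is
$I=i_1i_2\cdots$, and $a_t<i_t$ for all $t$. The contraction of $DI$ has ascending
part $I$ if $D$ is empty or $d\geq i_1$. Otherwise its ascending part is $dI$.

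\smallskip\noindent\emph{Case 2: $b=m$, and $A$ is empty or $m<a_1$.}
For $T$, Step 1 does nothing, and the scan deletes $m$ and keeps all of $I$. In
the slide, no other entry moves up from row $2$, so $A'=A\cup\{m\}$. Whether or not
$m$ is lost, Step 1 for $T'$ leaves the contraction of $DI$. The scan keeps its
whole ascending part, because $m<d$ and $a_t<i_t$. So both sides are the
contraction of $DI$.

\smallskip\noindent\emph{Case 3: $b=m=a_1$.}
For $T$, Step 1 leaves the contraction of $DI$. For $T'$, it leaves the same word
with the lost letters of $I$ removed, since $m$ is still the least element of
$A'$.

Suppose the ascending part is $I$. Then the flow runs from $m$ along all of row
$2$, so no letter of $I$ is lost. The scan keeps all of $I$, for both $A$ and $A'$.

Suppose the ascending part is $dI$. If no letter of $I$ moves up, then $A'=A$ and
we are done. Otherwise let $i_j$ be the first that does. Then $a_{t+1}<i_t$ for
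$t<j$, and exactly $j$ elements of $A$ are less than $i_j$. From $i_j$, the flow
runs along the rest of row $2$. So $i_j$ is the only letter of $I$ that can be
lost, and all elements of $A'\setminus A$ are at least $i_j$. Now apply
Lemma~\ref{lem:scan} to the letter $i_j$, with $d,i_1,\ldots,i_{j-1}$ in place of
$b_1,\ldots,b_n$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:valley}:}
Let $C$ be a rectification of $T$. By Lemma~\ref{lem:closed}, $v(C)$ is a valley
word. So $C$ has no box $(3,2)$, and it is a hook below the first row. For $C$,
Step 1 does nothing and Step 2 keeps all of row $2$. Hence, by
Proposition~\ref{prop:inv},
\[v(C)=\Psi(v(C),A(C))=\Psi(v(T),A(T)).\]
This determines $C$ below the first row, and \eqref{eq:hook} determines the first
row.\qed

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

We show that (IV)$\Rightarrow$(I)$\Rightarrow$(III)$\Rightarrow$(IV), and then
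that (I)$\Leftrightarrow$(II).

\subsection{The six families are confluent}
Let $T\in\INC(\theta)$, with $\theta$ as in (IV).

\smallskip\noindent\emph{Family} (a). This is Theorem~\ref{thm:known}(2).

\smallskip\noindent\emph{Family} (b). Add larger entries to $T$ to obtain a
translate $\widehat T$ of a rectangular tableau. By Lemma~\ref{lem:shift}, that
rectangular tableau is a rectification of $\widehat T$. So $\widehat T$ is
confluent by Theorem~\ref{thm:known}(3), and hence so is its restriction $T$.

\smallskip\noindent\emph{Family} (c). Here $v(T)$ is a valley word, so
Theorem~\ref{thm:valley} applies.

\smallskip\noindent\emph{Family} (d). The reading word is $D\,x\,B$, where $D$
comes from a column and $B$ from a row. Every entry of $D$ and $B$ is exposed. By
Lemma~\ref{lem:exposed} and \eqref{eq:hook}, two rectifications can differ only in
whether $x$ occupies $(2,2)$.

Let $H$ be the straight hook tableau whose reading word is the contraction of
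$DB$. Suppose first that $H$ does not have entries less than $x$ in both $(1,2)$
and $(2,1)$. Then $T_{\leq x-1}$ is a broken ribbon with a weakly monotone reading
word. By Theorem~\ref{thm:known}(1), applied to it or to its transpose, each of its
rectifications is a single row or column. So $x$ never occupies $(2,2)$, and $T$
is confluent.

Otherwise, adding $x$ to $H$ in the box $(2,2)$ gives an increasing tableau $K$. We
claim that some translate of $K$ slides to a broken ribbon with reading word
$D\,x\,B$. Let $d$ be the last letter of $D$, and $b$ the first letter of $B$.
\begin{itemize}
\item If $d<b$, shift all columns of $K$ except the first up.
\item If $d>b$, shift all rows of $K$ except the first left.
\item If $d=b$, first shift all columns except the first up. This puts $x$
immediately to the right of the least entry $d$. Next shift the rows below $d$
left. The boxes above and to the left of $d$ are now inner corners. The slide into
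both of them moves $d$ to each, and moves $x$ to the old box of $d$.
\end{itemize}
In each case we obtain the required ribbon. By Lemma~\ref{lem:ribbon}(1), some
translate of $K$ slides to $T$. That translate is confluent by (b), so $T$ is
confluent.

\smallskip\noindent\emph{Family} (e). The reading word is $D\,x\,y\,A$, where $D$
lies in the first column and $A$ in the first row. Transposing reverses this word,
so we may assume $x\leq y$. Then $D\,x\,y$ is a valley word, and
Theorem~\ref{thm:valley} applies.

\smallskip\noindent\emph{Family} (f). The reading word is $D\,x\,B\,A$, where
$A=a_1a_2\cdots$ is row $1$ and $B=b_1b_2\cdots$ is row $2$. Thus $a_j<b_j$. If
$x\leq b_1$, then $D\,x\,B$ is a valley word and Theorem~\ref{thm:valley} applies.
So assume $x>b_1$. Let $N\geq2$ be the number of columns to the left of $A$ and
$B$.

We claim that while the current inner shape $\lambda$ has at least three rows, a
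slide moves no entry up into row $1$ or row $2$. By induction, these rows contain
$A$ and $B$. If a box of the flow in row $1$ has $b_j$ below it, then it has $a_i$
to its right for some $i\leq j$, because $\lambda_1\geq\lambda_2$. As $a_i<b_j$,
the flow stays in row $1$. Next, below row $2$ the only label outside the first
column is $x$. So row $3$ has at most one entry, an $x$ in column $\lambda_3+1$. If
$(2,\lambda_2)$ is an inner corner, then $\lambda_2\geq\lambda_3+1$, so this $x$
can meet the flow in row $2$ only at that corner. As $b_1<x$, the flow stays in
row $2$. This proves the claim.

During these slides, the part of $T$ below row $2$ is rectified inside the quadrant
formed by rows $3,4,\ldots$. By (c), the result is a tableau $H$ that does not
depend on the order of the slides. It has at most two columns. So every
rectification of $T$ passes through a tableau $T'$ with a two-row inner shape, with
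$A$ and $B$ in rows $1$ and $2$, and with $H$ below them.

Let $T^*$ have inner shape $2\times N$, with $A$ and $B$ to its right and $H$ below
it. Shifting row $2$ and then row $1$ to the left shows that $T^*\to T'$. So every
rectification of $T$ is a rectification of $T^*$, which is confluent by (a).

\subsection{Obstructions prevent confluence}\label{sec:bad}
Let $\eta$ be an obstruction in $\theta$. After transposing, we may assume that it
is of kind (Z), (P) or (Q). We give a filling of $\eta$ with labels $\leq4$ that
slides to $Z_1$ or $Z_2$. Filling $\theta\setminus\eta$ with larger labels then
gives a tableau that is not confluent, by Example~\ref{ex:Z}.

For (Z), use the reading word $13142$. This tableau slides to $Z_1$ by
Lemma~\ref{lem:ribbon}(2).

For (P), use the reading word $1342$. As $\eta$ avoids the first row,
Lemma~\ref{lem:ribbon}(2) takes us to the first tableau below, and we slide into
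the two marked corners:
\[\tab{{}{}{\bullet},{}{\bullet}2,134}\ \mapsto\ \tab{{}{}2,{}24,13}=Z_2.\]

For (Q), put $1$ in the single box, and fill the rows of the square with $12$ and
$34$. If the box is not adjacent to the square, shift the square left until their
columns are adjacent, and then shift the box up to the bottom row of the square. As
$\eta$ avoids the first row, a translation now gives the first tableau below, and
we slide into the marked corner:
\[\tab{{}{}{\bullet},{}12,134}\ \mapsto\ \tab{{}{}2,{}14,13}=Z_1.\]

\subsection{Shapes with no obstruction}\label{sec:gaps}
Let $z_j=(r_j,c_j)$, for $1\leq j\leq k$, be the maximally northwest boxes of
$\theta$, listed from southwest to northeast. Every box of $\theta$ is weakly
southeast of one of them.

For $j<k$, consider the path that goes right from $z_j$ to $(r_j,c_{j+1})$, and
then up to $z_{j+1}$. The {\bf gap} $G_j$ is the set of boxes of $\theta$ on this
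path, other than its two ends. A box of $G_j$ is {\bf horizontal} if it is left of
column $c_{j+1}$, and {\bf vertical} if it is above row $r_j$. Only the turning box
is neither, and if it is in $\theta$ then so is the whole path. A gap with at least
two boxes is {\bf wide} if it has a horizontal box, and {\bf tall} if it has a
vertical box. If $G_j$ is empty, then $\theta$ has no box immediately to the right
of $z_j$ or immediately below $z_{j+1}$.

Any box of $\theta$ weakly northwest of a box of $G_j$ lies on the path. So, using
the boxes of $G_j$ nearest to the ends of the path, we can join $z_j$ to $z_{j+1}$
by an initial part that is a broken ribbon of type
\begin{equation}\label{eq:join}
\begin{array}{ll@{\qquad\quad}ll}
\sJ & \text{in all cases,} & \sR'\sU' & \text{if $G_j\neq\emptyset$,}\\
\sR'\sR'\sU' & \text{if $G_j$ is wide,} & \sR'\sU'\sU' & \text{if $G_j$ is tall.}
\end{array}
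\end{equation}
Such ribbons for consecutive values of $j$ concatenate to an initial part.

Now assume that $\theta$ has no obstruction. Then $k\leq4$, since a ribbon of type
$\sJ\sJ\sJ\sJ$ is of kind (Z). If $k\leq1$, then $\theta$ is in (b).

\smallskip\noindent\emph{The case $k=4$.}
If $G_1$ or $G_3$ is nonempty, \eqref{eq:join} gives an obstruction (Z). If $G_2$
is nonempty, we get a ribbon of type $\sJ\sR'\sU'$ from $z_1$ to $z_3$. This is an
obstruction (P), because $r_3>1$. So all gaps are empty, and $\theta$ has type
$\sU^a\sJ\sJ\sJ\sR^b$. As $\{z_1,z_2,z_3,z_4\}$ is of neither kind (P) nor kind
(P$^t$), we have $r_4=c_1=1$. So $\theta$ is in (e).

\smallskip\noindent\emph{The case $k=3$.}
If both gaps are nonempty, we get an obstruction (Z). If both are empty, then
$\theta$ is in (d). So after transposing we may assume $G_1=\emptyset\neq G_2$. The
boxes in rows $\geq r_2$ then form a column with top $z_1$ and a row starting at
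$z_2$. There is a ribbon of type $\sJ\sR'\sU'$ from $z_1$ to $z_3$, so $r_3=1$ by
(P).

If $G_2$ has no vertical box, then $\theta$ has no box strictly between rows $1$
and $r_2$, and $\theta$ is in (c). Suppose $G_2$ has a vertical box. Since $c_2>1$,
the gap $G_2$ is not tall, by (P$^t$). So $G_2=\{(2,c_3)\}$. The initial part
$\{z_1,z_2,(2,c_3),z_3\}$ has type $\sJ\sJ\sU$, so $c_1=1$ by (P$^t$). Hence
$\theta$ is in (f).

\smallskip\noindent\emph{The case $k=2$.}
If $c_1=r_2=1$, then $\theta$ is in (a), with inner shape
$(r_1-1)\times(c_2-1)$. Otherwise, after transposing, we may assume $c_1>1$. Then
$G_1$ is not tall, by (P$^t$).

We claim that $(r_1+1,c_1+1)\notin\theta$. Otherwise $\theta$ contains the
$2\times2$ square with northwest box $z_1$. If $c_2=c_1+1$ and $r_2<r_1-1$, this
makes $G_1$ tall. In all other cases, the square and $z_2$ form an obstruction
(Q$^t$). This proves the claim. Hence the boxes in rows $\geq r_1$ form a hook with
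corner $z_1$.

Suppose $r_2=1$. If $G_1$ has no vertical box, then this hook is all of $\theta$
below the first row. If it has one, then $G_1=\{(2,c_2)\}$, the hook is a column,
and the rest of $\theta$ lies in rows $1$ and $2$. Either way, $\theta$ is in (c).

Suppose $r_2>1$. By the transposed arguments, $G_1$ is not wide, and the boxes in
columns $\geq c_2$ form a hook with corner $z_2$. So $|G_1|\leq1$, and $\theta$
consists of a column with top $z_1$, the gap $G_1$, and a row starting at $z_2$.
Then $\theta$ is in (c) if $G_1$ is empty, and in (d) otherwise.

\subsection{Conclusion of the proofs}
We have shown that (I), (III) and (IV) are equivalent. For $C\in\INC(\mu)$, let
$N(C)$ be the number in (II). Let $N_0(C)$ count the $T\in\INC(\theta)$ that rectify
to $C$ under the superstandard order. By Theorem~\ref{thm:known}(4) and (5),
\[N(C)\geq N_0(C)=N_0(S_\mu)=N(S_\mu)=|C_{\lambda,\mu}^{\nu}|.\]
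If (I) holds, then $N=N_0$, which gives (II) and the stated value. If (I) fails,
some $T$ has a rectification $C$ other than the one given by the superstandard
order. Then $N(C)>N_0(C)=N(S_\mu)$, where $\mu$ is the shape of $C$, so (II) fails.
This proves Theorem~\ref{thm:main}.\qed

\medskip\noindent\emph{Proof of Corollary~\ref{cor:main}:}
If $\nu\supseteq(3,3,2)$, then $\nu/(2,1)$ has an obstruction (Z). Otherwise
$\nu_3\leq1$ or $\nu_2\leq2$. In the first case every $\nu/\lambda$ is in (c), and in
the second case its transpose is. This proves (i). Part (ii) follows from
(III)$\Rightarrow$(I) and the fillings of Section~\ref{sec:bad}.\qed

\section{Examples}

\begin{Example}
The inner shape of
\[T=\tab{{}{}{}{}147,{}1356,{}2,{}4}\]
is not a rectangle, but $v(T)=421356$ is a valley word. Here $A(T)=\{1,4,7\}$.
Step 1 leaves $42356$. The scan keeps $2$ and $5$, and deletes $3$ and $6$. With
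the first row computed by Theorem~\ref{thm:known}(1), every order of slides gives
\[\tab{13467,25,4}.\]
\end{Example}

\begin{Example}
Confluence depends on position. The shape $(3,3)/(2)$ is confluent, but its
translate $(3,3,3)/(3,2)$ is an obstruction (P). Likewise $(4,3,2,1)/(3,2,1)$ is
confluent by (e), and each of its proper southeast translates is an obstruction.
No shape with five or more components is confluent.
\end{Example}

\begin{Example}
Let $\lambda$ be nonempty and not a rectangle, and let $\nu$ be a large rectangle.
Then $k\geq3$ and all gaps are nonempty, so $\nu/\lambda$ has an obstruction (Z).
This recovers the sharpness statement of \cite[Section~5]{TY10}. For
$\lambda=(2,1)$, the proof of Corollary~\ref{cor:main}(i) gives the full answer:
$\nu/(2,1)$ is confluent exactly when $\nu\not\supseteq(3,3,2)$.
\end{Example}

\section{Associative products of tableaux}

For straight tableaux $T_1$ and $T_2$, let $T_1\star T_2$ be the skew tableau in
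which they meet corner to corner, with $T_1$ to the southwest. Its inner shape is a
rectangle, so it has a unique rectification $T_1\odot T_2$. This product was
introduced in \cite[Section~6]{TY10}, where an example shows that it is not
associative. We can say exactly when it is.

\begin{Corollary}
Let $\alpha,\beta,\gamma$ be nonempty partitions. Then
\[(T_1\odot T_2)\odot T_3=T_1\odot(T_2\odot T_3)\]
holds for all $T_1\in\INC(\alpha)$, $T_2\in\INC(\beta)$ and $T_3\in\INC(\gamma)$ if
and only if $(\alpha,\beta,\gamma)$ has one of the forms
\[\begin{array}{ll}
(\text{column, row, row}), & (\text{column, box, at most two rows}),\\
(\text{column, column, row}), & (\text{at most two columns, box, row}).
\end{array}\]
\end{Corollary}
\begin{proof}
Both sides are rectifications of $T_1\star T_2\star T_3$. To see this, first rectify
two adjacent factors inside their own quadrant, and then use Lemma~\ref{lem:shift}.
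For the listed triples, $\theta=\alpha\star\beta\star\gamma$ or its transpose is in
(c) or (f). So the two sides agree.

In the notation of Section~\ref{sec:gaps}, the first line of the list says that
$G_1$ is empty and $G_2$ is not tall. The second says that $G_2$ is empty and $G_1$
is not wide. Since $(T_1\odot T_2)^t=T_2^t\odot T_1^t$, for any other triple we may
assume that both gaps are nonempty, or that $G_1$ is wide. By \eqref{eq:join}, there
is then an initial part from $z_1$ to $z_3$ of type $\sR'\sU'\sR'\sU'$ or
$\sR'\sR'\sU'\sJ$, respectively. Fill it with $13142$ in the first case and with
$13422$ in the second, and fill the rest of $\theta$ with larger labels.

We list the entries $\leq4$ of each product, separating rows by a slash. Each is
computed by Theorem~\ref{thm:valley} and Theorem~\ref{thm:known}(1).
\[\begin{array}{c|cccc}
\text{word} & T_1\odot T_2 & T_2\odot T_3 & (T_1\odot T_2)\odot T_3 &
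T_1\odot(T_2\odot T_3)\\ \hline
13142 & 134/3\text{ or }13/3 & 12/4\text{ or }12/34 & 124/3 & 124/34\\
13422 & 124/3 & 2\text{ or }2/4 & 124/34 & 124/3
\end{array}\]
In both cases the last two products differ.
\end{proof}

\end{document}
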